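\documentclass[12pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,array}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bpi}{{\boldsymbol{\pi}}}
\newcommand{\brho}{{\boldsymbol{\rho}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bid}{\mathbf{id}}
\newcommand{\oPhi}{\overline{\Phi}}
\newcommand{\hd}{\hat{d}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
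\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}{\endinnercustomthm}

\title{An Order-Theoretic Approach to Universality of Mapping Space Signatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The mapping space signature of Giusti, Lee, Nanda and Oberhauser assigns a sequence of iterated integrals to a Lipschitz map $[0,1]^d\to\R^n$. Their main theorem states that its normalized parametrized version is injective, universal and characteristic. We give a short proof. The idea is to integrate over arbitrary regions cut out by inequalities between coordinates, and not only over products of simplices. Each such integral is a sum of signature coordinates, and both the algebra property and injectivity can be read off from this fact. The proof needs no shuffle identity, change of polynomial basis or duality theory. Beyond basic measure theory, it uses only the Stone--Weierstrass theorem for compact spaces.
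\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A map from a topological space $\cX$ to a Hilbert space is called \emph{universal} if its linear functionals approximate the continuous functions on $\cX$, and \emph{characteristic} if its integral against a measure determines that measure. Giusti, Lee, Nanda and Oberhauser~\cite{GLNO} constructed a map with both properties when $\cX$ consists of Lipschitz maps from the cube $\square^d=[0,1]^d$ to a Euclidean space $V$, taken up to equality of Jacobian minors. In this article we give a simpler proof of their theorem.

\subsection{The Path Signature \texorpdfstring{$(d=1)$}{d=1}}
Once time is appended to a path $\bx$, its signature contains the integrals
\[
\int_{0<t_1<\dots<t_k<s<1}dt_1\cdots dt_k\,d\bx(s)=\frac1{k!}\int_0^1 s^k\,d\bx(s).
\]
These moments determine $d\bx$. The shuffle identity shows that the signature coordinates span an algebra, and one concludes with a theorem of Stone--Weierstrass type.

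\subsection{The Mapping Space Signature \texorpdfstring{$(d\ge2)$}{d>=2}}
In higher dimensions, a signature coordinate is an integral over $m$ points of $\square^d$ whose order is fully prescribed in each of the $d$ directions. Working with one such domain at a time costs two computations in~\cite{GLNO}. A product of domains is decomposed by $d$-tuples of shuffles. Moreover, the analogue of the integral above has a Bernstein weight $\prod_j s_j^{b_j}(1-s_j)^{k-b_j}$, from which the monomials are recovered by induction.

Both computations come from ordering points that need not be ordered. We prescribe only \emph{some} of the inequalities, and call the resulting domain an \emph{order region}. An integral over an order region is still a sum of signature coordinates, and we never need to list the summands. A product of order regions is an order region, which gives the algebra property. Requiring an auxiliary point to lie below $\bs$ in direction $j$, and nothing else, multiplies the integrand by $s_j$. This gives the moments.

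\subsection{Outline}
The results of~\cite{GLNO} are grouped into two theorems, whose labels we keep. The second is the main theorem, and is our subject.

\begin{customthm}{A}[Informal; \cite{GLNO}]
The mapping space signature is invariant under coordinate-wise reparametrization {\bf(AL0')}, obeys a modified Chen identity {\bf(AL1')} and a shuffle identity {\bf(AL2)}, and is equivariant under symmetries of the cube and linear maps of $V$ {\bf(AL3)}.
\end{customthm}

\begin{customthm}{B}[Informal; \cite{GLNO}]
After parametrization and normalization, the mapping space signature
\begin{enumerate}
\item[\bf(AN1)] is a continuous injection whose levels decay factorially;
\item[\bf(AN2)] is universal to $C_b(\cX,\R)$ with the strict topology;
\item[\bf(AN3)] is characteristic to the finite regular Borel measures on $\cX$.
\end{enumerate}
\end{customthm}

Section~\ref{sec:signature} contains the definitions and one estimate, and Section~\ref{sec:order} introduces order regions. Theorem B is stated formally and proved in Section~\ref{sec:univ}, as Theorem~\ref{thm:main}. The proof does not use Theorem A, which we prove in Appendix~\ref{apx:algebra} for completeness. The two proofs of Theorem B compare as follows.

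\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.16\textwidth}p{0.42\textwidth}p{0.32\textwidth}}
\hline
Step & In \cite{GLNO} & Here\\
\hline
Algebra & shuffle decomposition & the order region $A\times B$\\
Injectivity & Bernstein weights and an induction & one order region per moment\\
Universality & strict Stone--Weierstrass theorem & one inequality, multiplied by $\psi$\\
Measures & dual of the strict topology, and a Hahn--Banach duality theorem & the same inequality, integrated\\
\hline
\end{tabular}
\end{center}

We also do not need the normalization to be injective. The decay estimate displayed in~\cite{GLNO} requires a correction if it is read in the Hilbert norm; see Remark~\ref{rem:decay}.

\subsection{Related Work}
The only earlier proof of Theorem B that we know is the original one~\cite[Sections 4, 7, 9, 10]{GLNO}. We keep its overall plan, which is to exhibit a point-separating algebra by recovering polynomial moments. For paths, this use of moments appears for instance in~\cite{LO}. Normalization and the use of the strict topology for signatures are due to Chevyrev and Oberhauser~\cite{CO}. For $d=2$, a related signature involving mixed partial derivatives is studied in~\cite{DEHT,ARS}, again by way of shuffles, and~\cite{DEHT} proves a universal approximation theorem for it.

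Our tools are known in other settings, and our contribution is to apply them here.
\begin{enumerate}
\item For $d=1$, order regions are Stanley's order polytopes~\cite{Stanley}. Yamamoto~\cite{Yamamoto} integrates over them to study multiple zeta values, using the same sum and product rules as we do, and attaching several vertices to one vertex to produce powers. The discrete counterpart for $d=2$ is pattern counting by double posets~\cite{DV}. Auxiliary sample points are also used to express integrals through pattern densities in the theory of permutons~\cite{GGKK}.
\item The truncation in Lemma~\ref{lem:approx} is a standard device. Its two consequences are special cases of the strict Stone--Weierstrass theorem of Giles~\cite{Giles} and of a familiar criterion for separating measures (compare~\cite[Theorem 3.4.5]{EK}). We prove both directly.
\end{enumerate}

\subsection{Notation}
We fix $d\ge1$ and a Euclidean space $V$ with orthonormal basis $e_1,\dots,e_n$. We write $[m]=\{1,\dots,m\}$, and $\Sigma_m$ for its symmetric group. The standard orthonormal basis $(e^P)$ of $\Lambda^dV$ is indexed by the set $\cO_{d,n}$ of increasing maps $P:[d]\to[n]$. Tensor powers carry their Euclidean norms. A point of $(\square^d)^m$ is written $\bt=(\bt_1,\dots,\bt_m)$, with $\bt_i=(t_{i,1},\dots,t_{i,d})$.

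We use the Stone--Weierstrass theorem in its classical form: if $K$ is a compact metric space, then a subalgebra of $C(K,\R)$ which contains the constants and separates points is uniformly dense. In particular, polynomials are uniformly dense in the continuous functions on an interval or a cube, and hence dense in $L^2(\square^d)$.

\section{The Mapping Space Signature}\label{sec:signature}

In this section, we recall the objects of~\cite{GLNO}. It is convenient to define the signature of an arbitrary bounded integrand first.

\subsection{Chambers and Signatures}
For $\bpi=(\pi_1,\dots,\pi_d)\in\Sigma_m^d$, define the \emph{chamber}
\[
D^m_\bpi=\{\bt\in(\square^d)^m:\ t_{\pi_j(1),j}<\dots<t_{\pi_j(m),j}\text{ for all }j\in[d]\}.
\]
The $(m!)^d$ chambers are disjoint and congruent, and they cover $(\square^d)^m$ up to a null set. Each therefore has volume $(m!)^{-d}$.

\begin{definition}
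Let $E$ be a finite-dimensional Euclidean space and $g\in L^\infty(\square^d,E)$. Set $S_0(g)=1$, and for $m\ge1$,
\[
S_m^\bpi(g)=\int_{D^m_\bpi}g(\bt_1)\otimes\dots\otimes g(\bt_m)\,d\bt,\qquad S_m(g)=\big(S_m^\bpi(g)\big)_{\bpi\in\Sigma_m^d}.
\]
We write $S(g)=(S_m(g))_{m\ge0}$, and let $\cH(E)$ be the Hilbert direct sum $\bigoplus_{m\ge0}\bigoplus_{\bpi\in\Sigma_m^d}E^{\otimes m}$.
\end{definition}

\begin{lemma}\label{lem:decay}
The map $S:L^\infty(\square^d,E)\to\cH(E)$ is well defined and continuous, and
\[
\|S_m^\bpi(g)\|\le\frac{\|g\|_\infty^m}{(m!)^d},\qquad\|S_m(g)\|\le\frac{\|g\|_\infty^m}{(m!)^{d/2}}.
\]
\end{lemma}
\begin{proof}
The first bound follows from the volume of a chamber, and the second by summing squares over $\bpi$. Each $S_m$ is continuous, being the restriction to the diagonal of a bounded $m$-linear map. By the second bound, the series $S=\sum_mS_m$ converges uniformly on bounded sets.
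\end{proof}

\subsection{Parametrization and Normalization}
For a Lipschitz map $\bx:\square^d\to V$, let
\[
\hd\bx=\partial_1\bx\wedge\dots\wedge\partial_d\bx\in L^\infty(\square^d,\Lambda^dV).
\]
Its $e^P$-component is the Jacobian minor $J[\bx_P]$. Two maps are \emph{Jacobian equivalent} if $\hd\bx=\hd\by$ almost everywhere. From now on, $\cX$ is the space of equivalence classes, with the metric $\|\hd\bx-\hd\by\|_\infty$. The \emph{mapping space signature} is $\Phi(\bx)=S(\hd\bx)$.

Adjoin to $\Lambda^dV$ an orthogonal unit vector $e^U$, which records the Jacobian $1$ of the identity map of $\square^d$. Put $W=\{U\}\cup\cO_{d,n}$ and $\cH=\cH(\R e^U\oplus\Lambda^dV)$. The \emph{parametrized signature} is
\[
\oPhi:\cX\to\cH,\qquad\oPhi(\bx)=S(e^U+\hd\bx).
\]
(The codomain in~\cite{GLNO} has further coordinates, on which $\oPhi$ is defined to be zero.) Let $\delta_\nu$ denote multiplication of each level $m$ by $\nu^m$.

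\begin{definition}\label{def:normalized}
A \emph{normalized parametrized signature} is a bounded map $\Psi:\cX\to\cH$ of the form $\Psi(\bx)=\delta_{\lambda(\bx)}\oPhi(\bx)$, where $\lambda:\cX\to(0,\infty)$ is continuous. Thus
\begin{equation}\label{eq:psi}
\Psi(\bx)=S(g_\bx),\qquad g_\bx=\lambda(\bx)\,(e^U+\hd\bx).
\end{equation}
\end{definition}

For example, $\lambda(\bx)=(1+\|\hd\bx\|_\infty)^{-1}$ gives $\|g_\bx\|_\infty\le1$, so that $\|\Psi\|^2\le e$ by Lemma~\ref{lem:decay}.

\begin{remark}\label{rem:normalization}
Definition~\ref{def:normalized} includes every map $N\circ\oPhi$ considered in~\cite{GLNO}. There $N$ is a \emph{graded normalization}, meaning a bounded continuous injection of the form $N(r)=\delta_{\nu(r)}r$ with $\nu>0$. (Since $\delta_\nu$ fixes level zero, the domain of $N$ should be taken to be $\{r_0=1\}$, as in~\cite{CO}.) Indeed, $\lambda=\nu\circ\oPhi$ is the level one $U$-coordinate of $N\circ\oPhi$, and so it is continuous by Lemma~\ref{lem:decay}.
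\end{remark}

\section{Order Regions}\label{sec:order}

In this section, we show that the coordinates of $\Psi$ span a point-separating algebra. We write $g_{\bx,P}$ for the $e^P$-component of $g_\bx$, and $\Psi_m^{\bP,\bpi}$ for the coordinate of $\Psi$ indexed by a word $\bP=(P_1,\dots,P_m)\in W^m$ and by $\bpi\in\Sigma_m^d$. Let $\cA$ be the linear span of all these coordinates, including $\Psi_0=1$. By Lemma~\ref{lem:decay} and~\eqref{eq:psi}, the bounded map $\Psi$ is continuous, so $\cA\subset C_b(\cX,\R)$.

\begin{definition}
An \emph{order region} is a subset $A\subset(\square^d)^m$ defined by some set, possibly empty, of inequalities of the form $t_{i,j}<t_{i',j}$. For such a region and a word $\bP\in W^m$, put
\[
I_A^\bP(\bx)=\int_A\prod_{i=1}^m g_{\bx,P_i}(\bt_i)\,d\bt.
\]
\end{definition}

\begin{lemma}\label{lem:order}
For every order region $A$, we have $I_A^\bP=\sum_{\bpi:\,D^m_\bpi\subset A}\Psi_m^{\bP,\bpi}$. In particular, $I_A^\bP\in\cA$.
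\end{lemma}
\begin{proof}
Each defining inequality holds everywhere or nowhere on a given chamber. Up to a null set, $A$ is therefore the disjoint union of the chambers it contains.
\end{proof}

\begin{proposition}\label{prop:algebra}
The space $\cA$ is an algebra which contains the constants and separates the points of $\cX$.
\end{proposition}
\begin{proof}
Chambers are order regions, so every coordinate of positive level is some $I_A^\bP$. If $A$ and $B$ are order regions, then so is $A\times B$, and Fubini's theorem gives
\begin{equation}\label{eq:product}
I_A^{\bP}\cdot I_B^{\bP'}=I_{A\times B}^{\bP\bP'}\in\cA,
\end{equation}
where $\bP\bP'$ is the concatenated word. Hence $\cA$ is an algebra, and it contains $\Psi_0=1$.

Next, fix $P\in\cO_{d,n}$ and a monomial $\bs^\bc=s_{j_1}\cdots s_{j_k}$, where $k\ge0$ and the indices $j_i\in[d]$ may repeat. Consider the order region
\begin{equation}\label{eq:star}
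A_\bc=\{(\bt_1,\dots,\bt_k,\bs):\ t_{i,j_i}<s_{j_i}\text{ for all }i\in[k]\}.
\end{equation}
For fixed $\bs$, the points $\bt_i$ range independently over slabs of volume $s_{j_i}$. Since $g_{\bx,U}$ is the constant $\lambda(\bx)$, we obtain
\begin{equation}\label{eq:moment}
I_{A_\bc}^{(U,\dots,U,P)}(\bx)=\lambda(\bx)^{k+1}\int_{\square^d}\bs^\bc\,J[\bx_P](\bs)\,d\bs.
\end{equation}

Suppose that all functions in $\cA$ agree at $\bx$ and $\by$. As $\lambda=I^{(U)}_{\square^d}\in\cA$, we have $\lambda(\bx)=\lambda(\by)>0$. By~\eqref{eq:moment}, each $J[\bx_P]-J[\by_P]$ is then orthogonal in $L^2(\square^d)$ to every polynomial, and so vanishes almost everywhere. Thus $\bx=\by$ in $\cX$.
\end{proof}

\begin{example}
Take $d=2$ and $\bs^\bc=s_1$. The region $\{t_{1,1}<s_1\}$ contains two chambers, according to whether $t_{1,2}<s_2$ or $t_{1,2}>s_2$. Separately, they give the Bernstein weights $s_1s_2$ and $s_1(1-s_2)$. Formula~\eqref{eq:moment} gives their sum $s_1$ without computing either.
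\end{example}

\section{Universal and Characteristic Properties}\label{sec:univ}

In this section, we prove Theorem B. We first fix the meaning of its terms.

\begin{definition}
A bounded function $\psi:\cX\to\R$ \emph{vanishes at infinity} if, for each $\epsilon>0$, we have $|\psi|\le\epsilon$ outside some compact set. The \emph{strict topology} on $C_b(\cX,\R)$ is generated by the seminorms $p_\psi(F)=\sup_\cX|\psi F|$ for such $\psi$. A finite signed Borel measure $\mu$ is \emph{regular} if $|\mu|$ is inner regular with respect to compact sets.
\end{definition}

These are the measures meant in~\cite{GLNO}, where they arise as the dual of the strict topology. Both {\bf(AN2)} and {\bf(AN3)} will follow from a single inequality.

\begin{lemma}\label{lem:approx}
Let $F\in C_b(\cX,\R)$ with $|F|\le1$, let $K\subset\cX$ be compact, and let $\epsilon>0$. There is an $a\in\cA$ such that, on all of $\cX$,
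\begin{equation}\label{eq:approx}
|a-F|\le2\epsilon+2\cdot\mathbf 1_{\cX\setminus K}.
\end{equation}
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:algebra} and the Stone--Weierstrass theorem, some $b\in\cA$ satisfies $|b-F|\le\epsilon$ on $K$. Let $\theta(u)=\max(-1,\min(1,u))$. Then $|\theta\circ b-F|$ is at most $\epsilon$ on $K$ and at most $2$ elsewhere. Since $b$ is bounded, there is a polynomial $p$ with $|p-\theta|\le\epsilon$ on the range of $b$. Take $a=p\circ b$, which lies in the algebra $\cA$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\Psi:\cX\to\cH$ be a normalized parametrized signature, for instance $N\circ\oPhi$ for any graded normalization $N$.
\begin{enumerate}
\item[\bf(AN1)] The map $\Psi$ is continuous and injective. With $C=\lambda(\bx)(1+\|\hd\bx\|_\infty)$, we have
\[
\max_{\bpi\in\Sigma_m^d}\|\Psi_m^\bpi(\bx)\|\le\frac{C^m}{(m!)^d},\qquad\|\Psi_m(\bx)\|\le\frac{C^m}{(m!)^{d/2}}.
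\]
\item[\bf(AN2)] The functions $\langle\ell,\Psi(\cdot)\rangle$, for $\ell\in\cH$, form a strictly dense subspace of $C_b(\cX,\R)$. It suffices to use $\ell$ with finitely many nonzero coordinates.
\item[\bf(AN3)] The map $\mu\mapsto\int_\cX\Psi\,d\mu\in\cH$ is injective on finite regular signed Borel measures.
\end{enumerate}
\end{theorem}
\begin{proof}
{\bf(AN1)} Continuity and decay follow from Lemma~\ref{lem:decay} and~\eqref{eq:psi}, since $\bx\mapsto g_\bx$ is continuous and $\|g_\bx\|_\infty\le C$. Injectivity holds because $\cA$ separates points.

{\bf(AN2)} The functions $\langle\ell,\Psi(\cdot)\rangle$ are bounded and continuous because $\Psi$ is. Finitely many seminorms $p_{\psi_i}$ are dominated by the one given by $\max_i|\psi_i|$, so it is enough to approximate a given $F$ in a single $p_\psi$. By scaling, assume $|F|\le1$ and $|\psi|\le1$. Given $\epsilon>0$, choose a compact $K$ outside which $|\psi|\le\epsilon$. Multiplying~\eqref{eq:approx} by $|\psi|$ gives $p_\psi(a-F)\le4\epsilon$.

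{\bf(AN3)} The integral exists, since $\Psi$ is bounded and continuous and $\cH$ is separable. By linearity, we must show that $\int\Psi\,d\mu=0$ implies $\mu=0$. The hypothesis gives $\int a\,d\mu=0$ for all $a\in\cA$. Let $F$ be continuous with $|F|\le1$. Given $\epsilon>0$, choose a compact $K$ with $|\mu|(\cX\setminus K)\le\epsilon$. Integrating~\eqref{eq:approx} gives
\[
\Big|\int F\,d\mu\Big|=\Big|\int(F-a)\,d\mu\Big|\le2\epsilon\,|\mu|(\cX)+2\epsilon.
\]
Hence $\int F\,d\mu=0$. For a nonempty closed set $Z$, apply this to $F=\max(0,1-k\operatorname{dist}(\cdot,Z))$ and let $k\to\infty$ to get $\mu(Z)=0$. The closed sets form a $\pi$-system which contains $\cX$ and generates the Borel sets, so $\mu=0$.
\end{proof}

\begin{remark}\label{rem:decay}
In~\cite[Section 10]{GLNO}, the decay is displayed as $\|\Psi_m(\bx)\|\le C^m/(m!)^d$. This is true for each permutation component, as in the first estimate of {\bf(AN1)}, and that is what the argument there proves. In the Hilbert norm it fails for every $\bx$. Indeed, the $(m!)^d$ coordinates with word $(U,\dots,U)$ all equal $\lambda(\bx)^m/(m!)^d$, so
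\[
\|\Psi_m(\bx)\|\ge\lambda(\bx)^m/(m!)^{d/2}.
\]
The exponent $d/2$ in our second estimate is therefore the best possible.
\end{remark}

\section{Conclusions and Future Work}

We have derived Theorem B from the volume of a chamber, the identities~\eqref{eq:product} and~\eqref{eq:moment}, and one truncation. In~\eqref{eq:star}, each auxiliary point is constrained in just one direction. The argument therefore needs only that the $U$-component have uniform marginals, and not that it be constant. This gives a partial answer to the question in~\cite[Section 11]{GLNO} of which maps share an unparametrized signature. It is an analogue of the fact that pattern densities determine a permuton~\cite{HKMRS}.

\begin{proposition}
Let $\bx,\by$ be Lipschitz, and suppose that $J[\bx_R]$ and $J[\by_R]$ are essentially bounded below by a positive constant for some $R\in\cO_{d,n}$. Then $\Phi(\bx)=\Phi(\by)$ if and only if $\bx$ is Jacobian equivalent to $\by\circ\phi$ for some $\phi$ as in {\bf(AL0')} of Theorem~\ref{thm:algebra}.
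\end{proposition}
\begin{proof}
One direction is {\bf(AL0')}. Conversely, let $\Phi(\bx)=\Phi(\by)$, so that $M=\int J[\bx_R]=\int J[\by_R]$. The functions $\xi_j(u)=M^{-1}\int_{\{s_j<u\}}J[\bx_R]\,d\bs$ are increasing bi-Lipschitz bijections of $[0,1]$. Let $\xi=\xi_1\times\dots\times\xi_d$ and $\tilde\bx=\bx\circ\xi^{-1}$, and define $\eta$ and $\tilde\by$ from $\by$ in the same way. Then $\Phi(\tilde\bx)=\Phi(\tilde\by)$ by {\bf(AL0')}, and $\int_{\{s_j<u\}}J[\tilde\bx_R]\,d\bs=Mu$. The integral of the word $(R,\dots,R,P)$ over $A_\bc$ is thus $M^k\int\bs^\bc J[\tilde\bx_P]\,d\bs$, and likewise for $\tilde\by$. As in Lemma~\ref{lem:order}, it is a sum of signature coordinates. The moments therefore agree, and $\hd\tilde\bx=\hd\tilde\by$. Take $\phi=\eta^{-1}\circ\xi$.
\end{proof}

When every minor changes sign, the corresponding marginal distribution functions need not be invertible, and this argument does not apply. It would be interesting to know whether other order regions can take the place of~\eqref{eq:star} in that case.

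\appendix
\section{The Algebraic Properties}\label{apx:algebra}

In this appendix, we prove Theorem A. Apart from {\bf(AL2)}, the arguments are condensed forms of the changes of variables in~\cite{GLNO}.

Suppose that $\bx$ on the face $s_q=1$ agrees with $\by$ on the face $s_q=0$. Then $\bx*_q\by$ is the map equal to $\bx(\dots,2s_q,\dots)$ for $s_q\le\frac12$ and to $\by(\dots,2s_q-1,\dots)$ for $s_q\ge\frac12$. Write $\bid=(\id,\dots,\id)$, and let $\Phi^\bid_m(\bx)_{\mathbf a,\mathbf b}$ be the integral defining $\Phi_m^\bid(\bx)$ with all $\bt_i$ confined to the box $\prod_j[a_j,b_j]$. For $\bu\in\square^{d-1}$, let $\bu^0,\bu^1\in\square^d$ be obtained by inserting $0$ or $1$ in position $q$. Let $\partial_\bu=\partial_{u_1}\cdots\partial_{u_{d-1}}$, understood as a weak derivative.

\begin{theorem}\label{thm:algebra}
The map $\Phi$ is continuous on $\cX$, satisfies\footnote{The corresponding bound in~\cite[Section 11]{GLNO} has the exponent $dm$ in place of $2m$. Homogeneity in $\hd\bx$ forces $2m$.} $\|\Phi_m(\bx)\|^2\le\|\hd\bx\|_\infty^{2m}/(m!)^d$, and has the following properties.
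\begin{enumerate}
\item[\bf(AL0')] If $\phi=\phi_1\times\dots\times\phi_d$, where each $\phi_j$ is an increasing Lipschitz bijection of $[0,1]$, then $\Phi(\bx\circ\phi)=\Phi(\bx)$.
\item[\bf(AL1')] If $\bx*_q\by$ is defined and $m\ge1$, then
\[
\Phi_m^\bid(\bx*_q\by)=\Phi_m^\bid(\bx)+\Phi_m^\bid(\by)+\sum_{r=1}^{m-1}\int_{\square^{d-1}}\partial_\bu\Phi_r^\bid(\bx)_{\mathbf 0,\bu^1}\otimes\Phi_{m-r}^\bid(\by)_{\bu^0,\mathbf 1}\,d\bu.
\]
\item[\bf(AL2)] We have $\Phi_m^{\bP,\bpi}\,\Phi_{m'}^{\bP',\bpi'}=\sum_\brho\Phi_{m+m'}^{\bP\bP',\brho}$, summed over those $\brho\in\Sigma_{m+m'}^d$ for which each list $(\rho_j(i))_i$ is a shuffle of the lists $(\pi_j(i))_i$ and $(m+\pi'_j(i))_i$. In particular, the coordinates of $\Phi$ span a subalgebra of $C(\cX,\R)$.
\item[\bf(AL3)] Let $\gamma$ be a symmetry of the cube, so that $\gamma(\bs)_j$ is $s_{\sigma(j)}$ or $1-s_{\sigma(j)}$ for some $\sigma\in\Sigma_d$. Let $\pi^\gamma_j$ be the list $\pi_{\sigma(j)}$ in the first case, and its reversal in the second. If $L:V\to V'$ is linear, then
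\[
\Phi_m^\bpi(\bx\circ\gamma)=(\det d\gamma)^m\,\Phi_m^{\bpi^\gamma}(\bx),\qquad\Phi_m^\bpi(L\bx)=(\Lambda^dL)^{\otimes m}\,\Phi_m^\bpi(\bx).
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Continuity and the bound are Lemma~\ref{lem:decay} with $E=\Lambda^dV$.

{\bf(AL0')} Put $w(\bs)=\prod_j\phi_j'(s_j)$. Then $\phi$ pushes $w\,d\bs$ forward to Lebesgue measure, as one checks on boxes. So $\bx$ is differentiable at $\phi(\bs)$ for almost every $\bs$ with $w(\bs)>0$, and there the chain rule gives $\hd(\bx\circ\phi)=w\cdot(\hd\bx\circ\phi)$. Where $\phi_j'(s_j)=0$, both sides vanish, because $\bx$ is Lipschitz. Now apply $\phi$ to each $\bt_i$. This substitution maps every chamber onto itself.

{\bf(AL1')} Split $D^m_\bid$ according to the number $r$ of points with $t_{i,q}<\frac12$, and rescale each half of the cube to $\square^d$. The cases $r=m$ and $r=0$ give the first two terms. For $0<r<m$, we must integrate $(\hd\bx)^{\otimes r}\otimes(\hd\by)^{\otimes(m-r)}$ over the part of $D^r_\bid\times D^{m-r}_\bid$ where $t_{r,j}<t_{r+1,j}$ for all $j\ne q$. Fix $\bu=(t_{r,j})_{j\ne q}$. The last $m-r$ points then contribute $\Phi^\bid_{m-r}(\by)_{\bu^0,\mathbf 1}$, and the remaining variables contribute a bounded function $h(\bu)$. By Fubini's theorem, the integral of $h$ over the box $[\mathbf 0,\bu]$ is $\Phi_r^\bid(\bx)_{\mathbf 0,\bu^1}$. Hence $h=\partial_\bu\Phi_r^\bid(\bx)_{\mathbf 0,\bu^1}$.

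{\bf(AL2)} Apply~\eqref{eq:product} and Lemma~\ref{lem:order}, with $\hd\bx$ in place of $g_\bx$, to $D^m_\bpi\times D^{m'}_{\bpi'}$. The chambers in this region are exactly those listed.

{\bf(AL3)} We have $\hd(\bx\circ\gamma)=(\det d\gamma)\,(\hd\bx\circ\gamma)$, and applying $\gamma$ to each $\bt_i$ is a volume-preserving bijection from $D^m_\bpi$ to $D^m_{\bpi^\gamma}$. The second identity follows from $\hd(L\bx)=(\Lambda^dL)\,\hd\bx$.
\end{proof}

\end{document}
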